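# Correlation functions bound the Kolmogorov–Sinai entropy of the Φ⁴ lattice

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Flach and Mutschke observed numerically that relaxation rates and the Kolmogorov–Sinai entropy of the discrete Φ⁴ chain drop together on cooling. We prove a relation between the Lyapunov spectrum of this model and its time correlations. For every coupling, temperature and system size, the entropy per particle is bounded by an explicit functional of one equilibrium two-point correlator. We then treat low temperatures in the thermodynamic limit, at any fixed coupling. Up to logarithms, the entropy per particle is at most $T^{5/3}$ in the chain and at most $T^2$ in every dimension $d\ge2$. The latter is the phonon collision rate of kinetic theory. No ergodicity, noise or closure assumption is used.

## 1 Introduction

The equilibrium dynamics of a Hamiltonian lattice can be described by time correlation functions or by Lyapunov exponents. The former are averages of local observables. The latter are growth rates of long products of noncommuting matrices whose size increases with the system, so it is not obvious that one description constrains the other. Flach and Mutschke [1] computed both for the double-well Φ⁴ chain. They found that the Kolmogorov–Sinai entropy (KSE) becomes small at the temperature where the correlators slow down, and they noted that no relation between the two was known for many degrees of freedom.

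Three lines of later work bear on this question. First, simulations have identified scaling laws of Lyapunov spectra near integrable limits [2]. Second, approximate theories express the largest exponent through fluctuations of the Hessian [3] or through a kinetic equation [4]. They rely on a stochastic model, a truncated cumulant expansion or a partial resummation. Third, there are rigorous upper bounds in terms of instantaneous stretching rates, from Ruelle's work on fluids [5] to recent bounds for Hamiltonian systems [6]. These are of first order in the fluctuations of the Hessian. Applied to the double-well lattice in phonon coordinates, this method gives $O(T^{1/2})$ for the KSE per particle.

Kinetic theory suggests a much smaller scale, the four-phonon collision rate $T^2$ [7]. Reaching it requires cancellations over long times, uniformly in the volume. Long-time results of this kind exist for certain correlation functions [8,9]. We know of none for the Lyapunov spectrum of the Φ⁴ lattice.

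In this work we bound the KSE by a second-order expression of golden-rule type, with no higher-order remainder (Theorem 1). The tool is a matrix inequality whose constants do not depend on the number of degrees of freedom. We then use it to prove the bounds $T^{5/3}$ for $d=1$ and $T^2$ for $d\ge2$ (Theorem 2). All our results on the KSE are upper bounds.

## 2 Model, analytical methods

We consider $N=L^d$ particles on a periodic cubic lattice, $L\ge4$, with

$$
H=\sum_l\Big[\tfrac12P_l^2+V(X_l)\Big]+\frac C2\sum_{\langle lm\rangle}(X_l-X_m)^2,\qquad V(x)=\tfrac14(x^2-1)^2 . \tag{1}
$$

Here $C>0$, and $d=1$ is the model of [1]. Brackets $\langle\cdots\rangle$ denote the canonical average at temperature $T$. For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms.

The energy shells are compact, so the Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_{2N}$ exist almost surely. By Pesin's formula [10] the KSE per particle is

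$$
S_{KS}=\frac1N\Big\langle\sum_i\max(\lambda_i,0)\Big\rangle .
$$

For a matrix with singular values $s_i$, put

$$
D(M)=\sum_i\log^+s_i=\max_{j\ge0}\log\|\wedge^jM\|.
$$

Then $D(MM')\le D(M)+D(M')$ and $D(1+E)\le\|E\|_1$. Orthogonal factors do not change $D$.

If $M(t)$ is the tangent map, Oseledec's theorem says that $D(M(t))/t$ tends to the sum of the positive exponents. Subadditivity, stationarity and Fatou's lemma give, for every $t>0$,

$$
S_{KS}\le\frac{\langle D(M(t))\rangle}{Nt}. \tag{2}
$$

A phase-space dependent change of tangent coordinates that is bounded, with bounded inverse, preserves the exponents. Thus (2) holds in any such coordinates.

**Lemma 1.** *Let $\dot M=(A+A')M$, $M(0)=1$, where $A$ and $A'$ are continuous $n\times n$ matrices on $[0,t]$. Let $\mathcal P_j$ be the partition of $[0,t]$ into $2^j$ equal intervals, and put*

$$
Z_I=\int_IA(s)\,ds,\qquad x_j=\sum_{I\in\mathcal P_j}\|Z_I\|_2^2,\qquad \Sigma=\sum_{j\ge0}\sqrt{x_j}.
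$$

*Then*

$$
D(M(t))\le\frac n4+6\Sigma^2+2\int_0^t\|A'(s)\|_1\,ds . \tag{3}
$$

The dyadic subdivision below is familiar from the Rademacher–Menshov inequality and from Young–Lyons estimates [11]. We avoid a smallness assumption by truncating singular values at each scale and measuring all errors in the trace norm.

*Proof.* Let $\delta(M)$ be the infimum of $\sum\|E_i\|_1$ over all finite factorizations $M=\prod(1+E_i)$. Then

$$
D(M)\le\delta(M)\le\|M-1\|_1,\qquad \delta(MM')\le\delta(M)+\delta(M'),
$$

and $\delta(gMg^{-1})\le\|g\|\,\|g^{-1}\|\,\delta(M)$.

Since $x_j=O(2^{-j})$, the sum $\Sigma$ is finite. Put $\kappa_j=\sqrt{x_j}/(4\Sigma)$ and $e_j=4\Sigma\sqrt{x_j}$, taking both to be zero if $\Sigma=0$. Thus $\sum\kappa_j\le\frac14$, $x_j=\kappa_je_j$ and $\sum e_j=4\Sigma^2$.

For $I\in\mathcal P_j$, obtain $Y_I$ from $Z_I$ by replacing each singular value $s$ by $\min(s,\kappa_j)$. Since $(s-\kappa)_+\le s^2/(4\kappa)$,

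$$
\|Y_I\|\le\kappa_j,\qquad \|Y_I\|_2\le\|Z_I\|_2,\qquad \sum_{I\in\mathcal P_j}\|Z_I-Y_I\|_1\le e_j/4 .
$$

Write the propagator over $I$ as $(1+Y_I)U_I$, and let $v_j=\sum_{I\in\mathcal P_j}\delta(U_I)$. If $-$ and $+$ label the earlier and later halves of $I$, then

$$
U_I=\big[(1+Y_I)^{-1}(1+Y_+)(1+Y_-)\big]\,\big[(1+Y_-)^{-1}U_+(1+Y_-)\big]\,U_- .
$$

The first bracket differs from $1$ by $(1+Y_I)^{-1}(Y_++Y_--Y_I+Y_+Y_-)$. We have $Z_I=Z_++Z_-$ and $\|(1+Y_I)^{-1}\|\le\frac43$. Also $\sum_I\|Y_+Y_-\|_1\le x_{j+1}/2\le e_{j+1}/8$. Hence

$$
v_j\le\frac{1+\kappa_{j+1}}{1-\kappa_{j+1}}\,v_{j+1}+\frac13e_j+\frac12e_{j+1}.
$$

The product of all the prefactors is at most $\frac43e^{1/4}<\frac95$. Iteration gives $v_0\le6\Sigma^2+\frac95\limsup_j v_j$.

On a short interval the propagator is $1+Z_I+\int_IA'+O(|I|^2)$. Therefore

$$
v_j\le(1-\kappa_j)^{-1}\Big(\int_0^t\|A'\|_1+\frac{e_j}4+O(2^{-j})\Big),
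$$

and $\limsup v_j\le\int_0^t\|A'\|_1$. Finally, $D(M(t))\le\|Y_{[0,t]}\|_1+v_0\le n/4+v_0$. ∎

## 3 Results

### 3.1 Arbitrary $C$, $T$ and $N$

Choose any $\omega_0>0$ and define

$$
\omega(k)^2=\omega_0^2+2C\sum_{i=1}^d(1-\cos k_i),\qquad G_l(s)=\frac1N\sum_ke^{ik\cdot l}\,\frac{\cos\omega(k)s}{\omega(k)} .
$$

Let $w_l=V''(X_l)-\omega_0^2=3X_l^2-1-\omega_0^2$, and set

$$
\Gamma(t)=\int_{-t}^t\Big(1-\frac{|s|}t\Big)\sum_lG_l(s)^2\,\langle w_l(s)\,w_0(0)\rangle\,ds . \tag{4}
$$

The correlator in (4) is that of the full nonlinear dynamics.

**Theorem 1.** *For all $d,L,C,T,\omega_0$ and all $t>0$, one has $\Gamma(t)\ge0$ and*

$$
S_{KS}\le\frac1{2t}+6\Big(\sum_{j\ge0}\sqrt{\Gamma(2^{-j}t)}\Big)^2 . \tag{5}
$$

*Proof.* Regard $\omega$ as a Fourier multiplier and $w$ as a diagonal matrix. In the coordinates $(\omega^{1/2}\delta X,\omega^{-1/2}\delta P)$ the tangent generator is

$$
\begin{pmatrix}0&\omega\\-\omega&0\end{pmatrix}-\begin{pmatrix}0&0\\ \omega^{-1/2}w\,\omega^{-1/2}&0\end{pmatrix}.
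$$

The first term generates an orthogonal group. Let $A(s)$ be the generator in the interaction picture of this group. Multiplying the blocks gives

$$
\operatorname{tr}A(s)A(s')^{\mathsf T}=\sum_{l,m}G_{l-m}(s-s')^2\,w_l(s)\,w_m(s').
$$

Thus $\langle\|Z_I\|_2^2\rangle=N|I|\,\Gamma(|I|)$ and $\langle x_j\rangle=Nt\,\Gamma(2^{-j}t)$. Minkowski's inequality gives $\langle\Sigma^2\rangle\le(\sum_j\langle x_j\rangle^{1/2})^2$. Now use (2) and (3) with $n=2N$ and $A'=0$. ∎

Since $\Gamma(s)=O(s)$ at short times, only about $\log t$ terms of (5) matter. If $\Gamma(s)\le\gamma\min(s,1)$ for $s\le1/\gamma$, with $\gamma\le\frac12$, then $S_{KS}=O(\gamma\log^2\gamma)$.

### 3.2 $T\to0$

**Theorem 2.** *Fix $d\ge1$ and $C>0$. There are $c,T_0>0$ such that, for $T<T_0$ and every even $L\ge T^{-5}$,*

$$
S_{KS}\le c\,\log^c(1/T)\times\begin{cases}T^{5/3},&d=1,\\ T^2,&d\ge2.\end{cases} \tag{6}
$$

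In particular, (6) holds when $L\to\infty$ is taken first.

The field $w$ of Theorem 1 fluctuates on the scale $T^{1/2}$, but its leading part is nonresonant. We remove that part before applying Lemma 1. This subsection reduces (6) to an estimate of a two-phonon integral, which is carried out in Sections 3.3 and 3.4.

From now on $\omega_0^2=2$ and $\ell=\lceil\log^2(1/T)\rceil$. Constants $c$ do not depend on $T$ or $L$. We write $a\lesssim b$ for $a\le c\,b\log^c(1/T)$. A quantity is *negligible* if it is $O(T^n)$ for every $n$, uniformly in $L$.

**Static estimates.** Distribute the potential energy equally among the unit cubes, so that it equals $\sum_\square\mathcal U_\square$. For even $L$ the canonical measure is reflection positive through lattice planes. The chessboard estimate [12] states that the mean of a nonnegative function of one cube is at most the $N$th root of the mean of the product of its $N$ reflected copies. Hence

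$$
\langle e^{\mathcal U_\square/2T}\rangle\le\big(\mathcal Z(2T)/\mathcal Z(T)\big)^{1/N}\le c, \tag{7}
$$

where $\mathcal Z$ is the configurational partition function. For the last step, drop the coupling in $\mathcal Z(2T)$ and restrict $\mathcal Z(T)$ to $|X_l-1|\le\sqrt T$. Both resulting bounds have the form $(\mathrm{const}\cdot\sqrt T)^N$.

Put $u_l=(X_l^2-1)/2$, so that $V(X_l)=u_l^2$. By (7), $u_l$ and the nearest-neighbour differences $X_m-X_l$ have Gaussian tails on the scale $\sqrt T$. So does $P_l$.

A *field* will be a translation-covariant family of real polynomials $a_l(X,P)$, even under $(X,P)\to(-X,-P)$, with bounded degree, range $O(\ell)$, and sum of absolute coefficients $\lesssim1$. It has *order $n$* if $\|a_0\|_{L^p}\lesssim T^{n/2}$ for each finite $p$. Orders add under multiplication. Evenness will allow us to treat both wells at once.

**Lemma 2.** *Let $a,b$ be fields of mean zero and orders $m,n$. Suppose that $\sum|\chi_l|$ and $\sum|M_{ll'}|$ are bounded by a fixed power of $1/T$. Then, up to negligible terms,*

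$$
\operatorname{Var}\sum_l\chi_la_l\lesssim T^m\sum_l|\chi_l|^2,\qquad \operatorname{Var}\sum_{l,l'}M_{ll'}a_lb_{l'}\lesssim T^{m+n}\|M\|_2^2 .
$$

*Proof.* Take the support of each field value to be a cube. Let $F,F'$ be products of boundedly many field values, with supports more than $\ell$ apart. We first show that their covariance is negligible.

Let $\Lambda$ be the $\ell$-neighbourhood of the support of $F$, and $\partial\Lambda$ its outer boundary. By (7), outside an event of negligible probability, $|X_l|\in[0.9,1.1]$ throughout $\Lambda\cup\partial\Lambda$, and the sign is constant on each connected component of this set. Condition on this and on all variables outside $\Lambda$. Reversing $(X,P)$ on the negative components leaves $F$ unchanged. We obtain a Gibbs measure with all displacements, including the boundary values, in $[0.9,1.1]$. On this interval $V''\ge1$.

We compare two boundary conditions by Dobrushin's argument [13]. The conditional law of $X_l$ increases stochastically with $h=C\sum_{m\sim l}X_m$. Its mean has $h$-derivative $\operatorname{Var}(X_l)/T\le(1+2dC)^{-1}$. Here we used that a density $e^{-\phi}$ on an interval has variance at most $1/\inf\phi''$ [14].

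Choose a coupling of the two measures, with equal momenta, that minimizes $\sum_l\mathbb E|X_l-X_l'|$. Resampling one site monotonically cannot lower this sum. Therefore

$$
\mathbb E|X_l-X_l'|\le\frac C{1+2dC}\sum_{m\sim l}\mathbb E|X_m-X_m'| .
$$

On the support of $F$, iteration bounds the left side by $(2dC/(1+2dC))^\ell$, which is negligible. The conditional mean of $F$ is thus constant up to a negligible error. This proves the claim about covariances, and the first estimate follows.

For the second, consider $\operatorname{Cov}(a_lb_{l'},a_jb_{j'})$. It is always $\lesssim T^{m+n}$. It is negligible if one index is far from the other three, or if $\{l,l'\}$ is far from $\{j,j'\}$. In every remaining case $(j,j')$ lies within $O(\ell)$ of $(l,l')$ or of $(l',l)$. The Cauchy–Schwarz inequality completes the proof. ∎

**Removal of three-phonon terms.** As in [8], we use normal forms whose remainders are estimated in the invariant measure. Let $z=(u,\dot u)$, where $\dot u_l=X_lP_l$, and let $\xi=(\delta X,\delta P)$. The equations of motion give exactly

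$$
\dot z=A_0z+(0,f),\qquad \dot\xi=(A_0+W(z))\xi,\qquad A_0=\begin{pmatrix}0&1\\-\omega^2&0\end{pmatrix},
$$

where $W(z)\xi=(0,-6u\,\delta X)$ and

$$
f_l=P_l^2-4u_l^2-\frac C2\sum_{m\sim l}(X_m-X_l)^2 .
$$

Replacing $P_l$ by $\dot u_l$ and $X_m-X_l$ by $u_m-u_l$ turns $f$ into a quadratic form $f^{(2)}(z)$. The difference has order 3, because $\dot u_l^2=P_l^2(1+2u_l)$ and

$$
(u_m-u_l)^2=(X_m-X_l)^2\big[1+u_l+u_m-\tfrac14(X_m-X_l)^2\big].
$$

Write $\omega^2=2+\eta^2$. The function $\eta(k)=(C\sum_i|1-e^{ik_i}|^2)^{1/2}$ is subadditive, so

$$
\omega(k)+\omega(k')\ge\sqrt{8+\eta(k+k')^2}>\omega(k+k').
$$

By evenness and compactness, all combinations $\pm\omega(k)\pm\omega(k')\pm\omega(k+k')$ are bounded away from zero.

Given a translation-invariant bilinear map $\mathcal N$ of finite range, consider

$$
K(A_0z,z')+K(z,A_0z')-A_0K(z,z')=\mathcal N(z,z'). \tag{8}
$$

In Fourier variables this is a finite linear system, analytic in $(k,k')$. Its eigenvalues are $i$ times the combinations above. It therefore has a unique solution, whose kernel decays exponentially. We cut that kernel off at distance $\ell$. Then (8) holds up to a bilinear map with negligible coefficients.

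We use (8) twice. First take $\mathcal N(z,z)=(0,f^{(2)})$, call the solution $K_*$, and set

$$
y=z-K_*(z,z)-\langle z-K_*(z,z)\rangle .
$$

By (8), applying $d/dt-A_0$ to $z-K_*(z,z)$ gives a field of order 3. Averaging this identity shows that the subtracted mean is $\lesssim T^{3/2}$. Hence $y-z$ has order 2, and

$$
\dot y=A_0y+g,\qquad g\ \text{of order 3 and mean zero}. \tag{9}
$$

Next take $\mathcal N(z,\xi)=W(z)\xi$, and write $K(z)$ for the matrix $K(z,\cdot)$. Let $\theta$ be a smooth function equal to the identity near zero, with bounded derivative and small supremum. Applying it to each component, put $\hat K=K(\theta(z))$. We can fix $\theta$ so that $\|\hat K\|\le\frac12$ for all $T$ and $L$. The components of $\theta(z)-z$ and their time derivatives are negligible in every $L^p$.

Substitute $\xi=(1+\hat K)\zeta$. By (8), up to negligible terms,

$$
(A_0+W)(1+\hat K)-\frac{d\hat K}{dt}=(1+\hat K)A_0+B,\qquad B=W(z)K(z)-K((0,f)).
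$$

Matrices are measured here in the norms $(N^{-1}\langle\operatorname{tr}|M|^p\rangle)^{1/p}$, which obey Hölder's inequality. Each block of $K$ or $B$ is a sum of $\lesssim1$ terms $\operatorname{diag}(a)\times\text{shift}$, and such a term has norm $\|a_0\|_{L^p}$. Thus $K$ and $\hat K$ have norms $\lesssim T^{1/2}$, and $B$ has norms $\lesssim T$. Using $(1+\hat K)^{-1}=1-\hat K+(1+\hat K)^{-1}\hat K^2$, we obtain

$$
\dot\zeta=(A_1+\tilde B+A')\zeta,\qquad \langle\|A'\|_1\rangle\lesssim NT^2, \tag{10}
$$

where $A_1=A_0+\langle B-KB\rangle$ and $\tilde B=B-KB-\langle B-KB\rangle$.

The mean term only shifts the frequencies. To see this, let $\tau=\operatorname{diag}(1,-1)$. Uniqueness in (8) gives $K(\tau z)=\tau K(z)\tau$. The reversal $P\to-P$ therefore sends $B-KB$ to $-\tau(B-KB)\tau$, and its mean has vanishing diagonal blocks. Together with the symmetry $l\to-l$, this shows that $A_1$ has the symbol

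$$
\begin{pmatrix}0&\alpha(k)\\-\beta(k)&0\end{pmatrix}.
$$

Here $\alpha-1$ and $\beta-\omega^2$ are real even trigonometric polynomials of degree $O(\ell)$, with coefficients $\lesssim T$. The frequency $\tilde\omega=\sqrt{\alpha\beta}$ satisfies

$$
\|\tilde\omega-\omega\|_{C^n}\lesssim T\quad\text{for each }n. \tag{11}
$$

The bounded change of coordinates $\operatorname{diag}(\sqrt\beta,\sqrt\alpha)$ makes $e^{sA_1}$ orthogonal.

Finally, substitute $z=y+(\text{order }2)$ in $B$. Each block of $\tilde B$ becomes a combination of $\lesssim1$ terms $\operatorname{diag}(w)\times\text{shift}$, with coefficients $\lesssim1$. From here on $w$ denotes one of these fields. It has mean zero and is of one of two types:

- (i) $w_l=y^{(a)}_{l+r}\,y^{(b)}_{l+r'}-\langle y^{(a)}_r\,y^{(b)}_{r'}\rangle$, where $a,b$ label components of $y$;
- (ii) $w$ has order 3.

**Reduction to a two-phonon integral.** Define

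$$
\Gamma_w(t)=\max_{\sigma,\sigma'=\pm1}\frac1{Nt}\Big\langle\Big\|\int_0^te^{i\sigma s\tilde\omega}\operatorname{diag}(w(s))\,e^{i\sigma's\tilde\omega}\,ds\Big\|_2^2\Big\rangle .
$$

Apply (2) and Lemma 1 to (10) in the interaction picture of $A_1$. The group $e^{sA_1}$ is a sum of the two factors $e^{\pm is\tilde\omega}$ times bounded matrices commuting with them. Dyadic intervals shorter than 1 contribute $\lesssim T^2$, since $\Gamma_w(s)\le s\langle w_0^2\rangle$. For $1\le t\le T^{-2}$ there are $\lesssim1$ other scales. As in Theorem 1, we get

$$
S_{KS}\lesssim\frac1t+T^2+\max_w\,\sup_{1\le s\le t}\Gamma_w(s). \tag{12}
$$

We keep $1\le t\le T^{-2}$ below. Let $\psi^\sigma_s$ be the kernel of $e^{i\sigma s\tilde\omega}$. For given signs, the quantity defining $\Gamma_w(t)$ equals

$$
\frac1t\int_0^t\!\!\int_0^t\sum_x\psi^\sigma_{s-s'}(x)\,\psi^{\sigma'}_{s-s'}(x)\,\langle w_x(s)w_0(s')\rangle\,ds\,ds'. \tag{13}
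$$

On $\mathbb Z^d$ the kernels satisfy $\sum|\psi_s|^2=1$, $\sum|x|^2|\psi_s|^2\le cs^2$, and $|\psi_s(x)|\le c_n((1+|s|)/|x|)^n$ for every $n$. Since $L\ge T^{-5}$, we may use them in (13) in place of their periodizations, with negligible error.

Put $R=\lceil T^{-4}\rceil$ and insert the factor $\prod_i(1-|x_i|/R)_+$ in (13). The change is $\lesssim T^2t^2/R\le T^2$. This factor is the one produced by the windowed Fourier transform

$$
w_Q=R^{-d/2}\sum_{l\in[1,R]^d}e^{iQ\cdot l}w_l,\qquad \langle w_Q(s)\overline{w_Q(0)}\rangle=\int e^{-iEs}\mu_Q(dE).
$$

The spectral measure $\mu_Q$ is positive. By Lemma 2, its total mass is $\lesssim T^n$ if $w$ has order $n$. We arrive at

$$
\Gamma_w(t)\lesssim T^2+\max_{\sigma,\sigma'}\frac1t\int dQ\int\mu_Q(dE)\int dk\;F_t(\Omega_Q(k)-E), \tag{14}
$$

where

$$
\Omega_Q(k)=\sigma\tilde\omega(k)+\sigma'\tilde\omega(Q-k),\qquad F_t(x)=\Big|\int_0^te^{isx}ds\Big|^2 .
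$$

Let $v=\nabla\omega$ and $\tilde v=\nabla\tilde\omega$. Then $|\nabla\Omega_Q(k)|=|\tilde v(k)-\tilde v(k')|$ with $k'=\sigma\sigma'(Q-k)$. We therefore need to know how often two phonons have nearly the same velocity.

**Lemma 3.** *Let $e=\min(d,2)$. For $0<p\le1$,*

$$
\operatorname{meas}\{(k,k'):|v(k)-v(k')|\le p\}\le c\,p^e\log^2(2/p).
$$

*For $d=1$ and small $T$, the same holds for $\tilde v$.*

*Proof.* Let $\mathcal J$ be the Jacobian of $(k_1,\dots,k_e)\mapsto(v_1,\dots,v_e)$, with the other momenta fixed. We show that regular preimages are bounded in number, and that $\operatorname{meas}\{|\mathcal J|\le h\}\le ch$. Write $c_i=\cos k_i$, $s_i=\sin k_i$ and $\omega^2=C(\nu-2\sum_{i\le e}c_i)$. The parameter $\nu$ lies in a compact subset of $(2e,\infty)$.

For $e=1$, $\mathcal J=C^2\omega^{-3}(\nu c_1-1-c_1^2)$ has exactly two zeros, both simple. This gives both properties. By (11) the same is true of $\tilde\omega''$.

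For $e=2$,

$$
\mathcal J=C^3\omega^{-4}\Psi,\qquad \Psi=\nu c_1c_2-(c_1+c_2)(1+c_1c_2).
$$

If $\Psi=0$ and $c_1c_2=0$, then $c_1=c_2=0$ and $\partial_{k_1}\Psi=s_1\ne0$. Otherwise consider $\Psi/(c_1c_2)=\nu-\sum_i(c_i+1/c_i)$. Its derivatives are $-s_i^3/c_i^2$. Both vanish only at $c_i=\pm1$, where the function is at least $\nu-4>0$. Zero is thus a regular value of $\Psi$, and the bound $ch$ follows by compactness.

Regular preimages correspond to nondegenerate solutions of three quadratic and two linear equations in $(c_1,s_1,c_2,s_2,\omega)$, the linear ones being $Cs_i=v_i\omega$. By Bézout's theorem there are at most eight.

Now tile $\mathbb R^e$ by cubes $q$ of side $p$, and let $m_q$ be the measure of the set of $k$ mapped into $q$. The measure in the lemma is at most $c\sum m_q^2$. Split $m_q$ according to the dyadic size $h\ge p^e$ of $|\mathcal J|$. Each part obeys $m_{q,h}\le cp^e/h$ and $\sum_qm_{q,h}\le ch$. Hence $\sum_qm_{q,h}^2\le cp^e$. The remaining part, $|\mathcal J|\le p^e$, has total measure at most $cp^e$. The triangle inequality in $\ell^2$ gives the result. ∎

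### 3.3 $d\ge2$

For $s>0$, the operator $(1-i\nabla\Omega_Q\cdot\nabla)/(1+s|\nabla\Omega_Q|^2)$ leaves $e^{is\Omega_Q}$ unchanged. The second derivatives of $\Omega_Q$ are bounded, so one integration by parts gives

$$
\Big|\int e^{is\Omega_Q(k)}dk\Big|\le c\int\frac{dk}{1+s|\nabla\Omega_Q(k)|^2}.
$$

For $s\le T^{-2}$, (11) allows us to replace $\tilde v$ by $v$ on the right, at a logarithmic cost. Lemma 3 and a dyadic sum then give

$$
\int dQ\,\Big|\int e^{is\Omega_Q(k)}dk\Big|\lesssim(1+s)^{-e/2}.
$$

Use $F_t(x)/t=\int_{-t}^t(1-|s|/t)e^{isx}ds$ in (14), and bound the Fourier transform of $\mu_Q$ by its total mass. For a field of order $n\ge2$, in any dimension,

$$
\Gamma_w(t)\lesssim T^2+T^n\int_0^t(1+s)^{-e/2}\,ds . \tag{15}
$$

For $d\ge2$ this is $\lesssim T^2$. Taking $t=T^{-2}$ in (12) proves Theorem 2 for $d\ge2$.

### 3.4 $d=1$

For fields of type (ii), (15) gives $\Gamma_w\lesssim T^2+T^3\sqrt t\lesssim T^2$. For type (i) we must limit the weight that $\mu_Q$ can place on the singularities of the two-phonon density of states. We will prove

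$$
\Gamma_w(t)\lesssim T^2\big(1+\sqrt{tT}\big). \tag{16}
$$

**Partition of the zone.** We claim that $\Omega_Q'$ has a bounded number of intervals of monotonicity. The case $\sigma'=-\sigma$, $Q=0$ is trivial. Otherwise consider, for $|Q|\le\pi$, the two families

$$
\omega''(k)+\omega''(k-Q),\qquad \frac{\omega''(k)-\omega''(k-Q)}Q,
$$

extending the second continuously to $Q=0$. Expanding $\omega$ in powers of $\cos k$ shows that its first and second Fourier coefficients are negative. Hence no member of either family vanishes identically.

By analyticity and compactness, the sum of the moduli of a fixed number of $k$-derivatives, including the zeroth, is bounded below uniformly in $(k,Q)$. By (11) this persists for $\tilde\omega$. Rolle's theorem then bounds the number of zeros of $\Omega_Q''$, which proves the claim.

For each $Q$ and each choice of signs, the zone therefore splits into $\lesssim1$ intervals $I$ of two kinds. On the first, $|\Omega_Q'|\le p$ with $p=T^2$. On the second, $p/2\le|\Omega_Q'|\le p$ for some $p\ge T^2$. Put

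$$
\rho(Q)^2=\sum_{\sigma,\sigma'}\int\frac{dk}{T^2+|\Omega_Q'(k)|}.
$$

This function is bounded below by a positive constant. Its definition and Lemma 3 give

$$
|I|\le2p\,\rho(Q)^2,\qquad \int\rho(Q)^2\,dQ\lesssim1. \tag{17}
$$

Let $J$ be a frequency interval of length $\epsilon\ge T$. Its preimage in $I$ has measure at most $c\min(|I|,\epsilon/p)$; for the first kind this is trivial because $\epsilon\ge p$. Bounding the minimum by the geometric mean, we find

$$
\operatorname{meas}\{k:\Omega_Q(k)\in J\}\lesssim\rho(Q)\sqrt\epsilon . \tag{18}
$$

**Spectral weight of the nonlinear correlator.** We next show that, for $w$ of type (i) and every interval $J$,

$$
\mu_Q(J)\lesssim T^2\rho(Q)\sqrt{|J|+T}. \tag{19}
$$

Let $E_0$ be the centre of $J$ and $\epsilon=|J|+T$. For $\epsilon\ge1$ the bound on the total mass suffices, so assume $\epsilon<1$.

For a matrix $M$, put $q(M)=y^{\mathsf T}My-\langle y^{\mathsf T}My\rangle$. Then $w_Q=q(M_0)$, where $M_0$ has $R$ nonzero entries, each of modulus $R^{-1/2}$. Define

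$$
M=\int_0^\infty e^{-(\epsilon-iE_0)s}\,e^{sA_0^{\mathsf T}}M_0\,e^{sA_0}\,ds .
$$

The kernel of $e^{sA_0}$ has $\ell^1$ norm at most $c(1+s)$, so Lemma 2 applies to $M$. By (9),

$$
w_Q=\Big(\epsilon-iE_0-\frac d{dt}\Big)q(M)+r,
$$

where $r$ is $g^{\mathsf T}My+y^{\mathsf T}Mg$ minus its mean. Project onto the spectral subspace $J$ of the unitary time evolution. On that subspace the operator in parentheses has norm at most $2\epsilon$. Up to negligible terms, Lemma 2 gives

$$
\mu_Q(J)\lesssim(\epsilon^2T^2+T^4)\|M\|_2^2\lesssim T^2\epsilon^2\|M\|_2^2 .
$$

In Fourier variables,

$$
\epsilon^2\|M\|_2^2\le\frac c{L^2}\sum_{\sigma,\sigma'}\sum_{k,k'}\frac{\epsilon^2\,\varphi_R(Q-k-k')}{\epsilon^2+(\sigma\omega(k)+\sigma'\omega(k')-E_0)^2},
$$

where $\varphi_R(x)=R^{-1}|\sum_{l=1}^Re^{ilx}|^2$ has mean 1. The terms with $|Q-k-k'|>T$ (modulo $2\pi$) contribute at most $c/(RT)\le cT^3$.

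Moving $k$ or $k'$ by $O(T)$ changes the denominator by a bounded factor, because $\epsilon\ge T$. In the other terms we may therefore put $k'=Q-k$ in the denominator and replace the sum over $k$ by an integral. By (11), we may also replace $\omega$ by $\tilde\omega$ at a logarithmic cost. Thus

$$
\epsilon^2\|M\|_2^2\lesssim T^3+\sum_{\sigma,\sigma'}\int\frac{\epsilon^2\,dk}{\epsilon^2+(\Omega_Q(k)-E_0)^2}\lesssim\rho(Q)\sqrt\epsilon .
$$

The last step applies (18) to consecutive intervals of length $\epsilon$. This proves (19).

**The overlap integral.** Fix an interval $I$ of the partition and set

$$
h=\min(t^2|I|,\,t/p),\qquad \Delta=p|I|+1/t .
$$

We have $F_t(x)\le\min(t^2,4/x^2)$ and $\int F_t=2\pi t$. Hence $\int_IF_t(\Omega_Q(k)-E)\,dk\le ch$ for every $E$. For intervals of the first kind this uses $t\le1/p$.

The image $\Omega_Q(I)$ has length at most $\Delta$. If $E$ is at distance at least $n\Delta$ from it, the same integral is at most $4|I|/(n\Delta)^2\le ch/n^2$. Summing with (19),

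$$
\int\mu_Q(dE)\int_IF_t(\Omega_Q(k)-E)\,dk\lesssim T^2\rho(Q)\,h\sqrt{p|I|+1/t+T}.
$$

By (17),

$$
h\sqrt{p|I|}\le t\sqrt{|I|/p}\le ct\rho(Q),\qquad h\le t^{3/2}\sqrt{|I|/p}\le ct^{3/2}\rho(Q).
$$

The contribution of $I$ is therefore $\lesssim T^2\rho(Q)^2\,t\,(1+\sqrt{tT})$. Sum over $I$, integrate over $Q$ using (17), and insert the result in (14). This proves (16).

Finally, (12) becomes $S_{KS}\lesssim t^{-1}+T^2+T^{5/2}t^{1/2}$. The choice $t=T^{-5/3}$ completes the proof of Theorem 2. ∎

## 4 Discussion

Theorem 1 gives a precise form to the connection suggested in [1]. The quantity that limits the KSE is the overlap of the spectrum of $X_l^2$ with the sums and differences of two phonon frequencies. Related second-order expressions appear as approximations in [3]. Here the expression is an upper bound at every temperature.

As a statement about linear equations, (5) is optimal up to its logarithms. Its proof applies to any bounded, continuous, stationary and homogeneous drive $w$. Take $w_l(t)=\varepsilon\cos(\Omega t+\varphi)$ with a uniformly distributed phase, where $\Omega/2$ is a regular value inside the phonon band, and let $N\to\infty$. The first instability zone of the Mathieu equation contains a fraction of order $\varepsilon$ of the modes, with exponents of order $\varepsilon$. The sum of positive exponents per site is thus at least of order $\varepsilon^2$, while (5) gives $O(\varepsilon^2\log^2\varepsilon)$.

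The slowing down of the displacement correlator in the same limit follows from the standard flux argument. Let $\phi$ be smooth and equal to $\operatorname{sgn}x$ for $|x|\ge\frac12$. Stationarity gives $\langle|\phi(X_l(t))-\phi(X_l(0))|\rangle\le t\langle|\phi'(X_l)P_l|\rangle$. With (7), this implies

$$
\langle(X_l(t)-X_l(0))^2\rangle\le cT+ct\,e^{-1/(cT)} .
$$

The relaxation time therefore grows at least exponentially in $1/T$ while the KSE vanishes. Since $\langle\lambda_i\rangle\le(N/i)S_{KS}$, the bound (6) also controls the Lyapunov density at every fixed $i/N>0$.

Several questions remain open. We have not proved that the KSE is positive, and (6) gives no bound on $\lambda_1$ that is uniform in $N$. Our estimates neither locate the crossover temperatures of [1] nor decide whether the activated law fitted there at $C=4$ persists as $T\to0$. The exponent 2 agrees with the collision rate of [7], but its optimality for the Φ⁴ lattice is an expectation only.

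We do not claim that $5/3$ is optimal for the chain. The loss comes from the frequency resolution $T$ in (19), which bounds the dephasing rate of phonon pairs. If (19) held with $\sqrt{|J|+\gamma}$ for some $\gamma\in[T^2,T]$, the same calculation would give $S_{KS}\lesssim T^{4/3}\gamma^{1/3}$. In this sense slower relaxation of phonon pairs forces a smaller entropy.

In summary, one equilibrium correlator bounds the sum of all positive Lyapunov exponents of the Φ⁴ lattice. At low temperature the method gives power-law bounds in the thermodynamic limit for every coupling, and it reaches the kinetic scale in two or more dimensions.
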